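\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Counterexamples to the Hasse principle with prescribed moduli]{Del Pezzo surfaces of degree four\\ violating the Hasse principle\\ with prescribed moduli}
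\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Del Pezzo surface, Hasse principle, Brauer--Manin obstruction, moduli scheme, twist}
\subjclass[2020]{Primary 11G35; Secondary 14G12, 14J26, 14J10}

\begin{document}

\begin{abstract}
Over every global field of characteristic $\neq 2$, we determine which binary quintics arise from a degree four del Pezzo surface with a Brauer--Manin obstruction to the Hasse principle. They are those having a quadratic factor, up to exceptions within one explicit family, where a local criterion decides. Exceptions exist over every number field.
\end{abstract}

\maketitle

\section{Introduction}

A del Pezzo surface of degree four is a smooth intersection $X$ of two quadrics in $\Pb^4$. The five singular quadrics through $X$ form an \'etale subscheme $\Delta\subset\Pb^1$, the \emph{degeneracy scheme}, which is well defined up to $\PGL_2$. Over a separably closed field, $\Delta$ determines $X$. Thus the coarse moduli scheme $\calM$ of these surfaces is that of separable binary quintics.

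Birch and Swinnerton-Dyer \cite{BSD} discovered that such a surface may violate the Hasse principle. Jahnel and Schindler \cite{JS1} proved that, over any number field, the counterexamples are Zariski dense in $\calM$. Further examples, algebraic families of examples, and counts within particular families may be found in \cite{BBFL,HL,JS2,LS,MiS}. In these constructions, $\Delta$ is chosen so as to suit the obstruction.

In this paper, we prescribe $\Delta$ in advance and determine the locus in $\calM$ of the counterexamples that are explained by the Brauer--Manin obstruction.\medskip

The statements require some terminology. Let $K$ be a global field of characteristic $\neq2$ and $\Delta\subset\Pb^1_K$ an \'etale subscheme of degree five. We call $\Delta$ \emph{obstructed} if it is the degeneracy scheme of a degree four del Pezzo surface $X$ over $K$ such that
\begin{equation}\label{BM}
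X(\bbA_K)\neq\emptyset \quad\text{and}\quad X(\bbA_K)^{\Br}=\emptyset\,.
\end{equation}
A \emph{pair} is a closed subscheme $T\subset\Delta$ of degree two, that is, a quadratic factor of the quintic, defined over $K$ and possibly reducible. A pair is \emph{special} if, in a suitable coordinate on $\Pb^1_K$,
\[
T=\{0,\infty\} \quad\text{and}\quad \Delta\setminus T=\{w_1^2,w_2^2,w_3^2\}\,,
\]
where the $w_m$ are the zeros of a cubic polynomial over $K$. We then call $w=(w_1,w_2,w_3)$ a \emph{root} for $T$.

It is known that $\Delta$ cannot be obstructed unless it contains a pair \cite{VAV}. Our first result is close to a converse.

\begin{theo}\label{A}
Suppose that $\Delta$ contains a pair that is not special. Then infinitely many pairwise non-isomorphic degree four del Pezzo surfaces over $K$ with degeneracy scheme $\Delta$ satisfy \eqref{BM}.

This applies whenever $\Delta$ has a closed point of degree two. It also applies whenever $\Delta$ consists of five rational points and $K$ has a real place.
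\end{theo}

So every separable quintic with an irreducible quadratic factor arises from infinitely many counterexamples. This contains the density theorem of \cite{JS1}. Two cases are left over, and the first is settled by the next theorem. It involves a local property of $w$, called \emph{neutrality} (Definition~\ref{neutral}).

\begin{theo}\label{B}
Let $\Delta$ consist of a special pair, with root $w$, and a closed point of degree three. Then $\Delta$ is obstructed if and only if there is a place of $K$ at which $w$ is not neutral. Moreover, the following hold.
\begin{enumerate}
\item[a)] At a place of odd residue characteristic, $w$ is neutral if and only if the quotients $(w_m-w_n)/(w_m+w_n)$ are all integral.
\item[b)] At a complex place, $w$ is neutral. At a real place, it is neutral unless the $w_m$ are all real and not all of the same sign.
\item[c)] At a place of residue characteristic two, $w$ is neutral if $|w_m-1|<|8|$ for all $m$.
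\end{enumerate}
\end{theo}

In the second case, $K$ has no real place and $\Delta$ consists of five rational points, all ten pairs being special. Theorem~\ref{criterion} gives a necessary and sufficient local criterion that covers this case, too. It also shows that every obstructed $\Delta$ carries infinitely many counterexamples.

One might hope that the existence of a pair is always sufficient. The answer depends on the base field.

\begin{theo}\label{C}
\leavevmode
\begin{enumerate}
\item[a)] Let $K$ be a function field. If the moduli point of $\Delta$ is non-constant, then $\Delta$ is obstructed if and only if it contains a pair. If the moduli point is constant, then $\Delta$ is obstructed if and only if it contains a pair that is not special.
\item[b)] Let $K$ be a number field. Then the $\Delta$ that contain a pair but are not obstructed are Zariski dense in $\calM$. Over $\bbQ$, an example is $\{0,\infty,w_1^2,w_2^2,w_3^2\}$, for $w_m$ the zeros of $(x-1)^3+4096(x-3)$.
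\end{enumerate}
\end{theo}

\begin{rem}[What is not proved]
For $\Delta$ not obstructed, we do not show that the surfaces satisfy the Hasse principle. That is part of the conjecture of Colliot-Th\'el\`ene and Sansuc \cite{CSa}; see \cite{CSk,MoS} for recent progress. Also, we give no closed formula for neutrality in residue characteristic two. There, it amounts to evaluating one Brauer class on finitely many explicit surfaces over the local field.
\end{rem}

\begin{rem}[Sources of the method]
We use the description of the twists by Flynn \cite{Fl} and Skorobogatov \cite{Sk}, and that of the Brauer group by V\'arilly-Alvarado and Viray \cite{VAV}. Lemma~\ref{single} follows Colliot-Th\'el\`ene and Poonen \cite{CP}. Primes at which the surface reduces to four planes produce the obstruction in \cite{BSD} and \cite{JS1}, as well. Controlling an invariant by the Frobenius of an auxiliary prime is in the spirit of Harari \cite{Ha}. The link between the Brauer group and the Clifford algebras of the pencil appears in the work of Creutz and Viray \cite{CV}.
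\end{rem}

\section{The twists attached to a pair}

Let $k$ be an infinite field of characteristic $\neq2$. For units $a,b$ of a $k$-algebra, $a\sim b$ means that $a/b$ is a square.

Choose a coordinate such that $\Delta$ is given by a monic quintic $f$, and put $L:=k[x]/(f)$. For $\varepsilon\in L^*$, consider the $U\in\Pb(L)$ for which $\varepsilon U^2$ is represented by a polynomial of degree $\leq2$. They form the surface
\[
\Tr_{L/k}(\varepsilon U^2/f'(x))=\Tr_{L/k}(x\varepsilon U^2/f'(x))=0\,.
\]
These are exactly the degree four del Pezzo surfaces with degeneracy scheme $\Delta$ \cite{Fl,Sk}. Indeed, two forms spanning the pencil differ by a self-adjoint operator, which turns $k^5$ into a free $L$-module of rank one. The surface does not change when $\varepsilon$ is multiplied by a scalar. If $\varepsilon$ is scaled to have square norm, its components are the determinants of the rank four forms in the pencil.

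Now fix a pair $T$ and the corresponding factorization $f=gh$. Put
\[
F:=k[x]/(g)=k[\tau] \quad\text{and}\quad E:=k[x]/(h)=k[\theta]\,.
\]
Norms and traces without subscript refer to $E/k$. The images of $a\in E$ in a separable closure $k^s$ are denoted by $a_1,a_2,a_3$, and $l,m,n$ stand for $1,2,3$ in some order. When $\theta_1\in k$, we write $E=k\times E'$ and $a=(a_1,a')$. Given $\delta\in E^*$, we always put
\[
d:=\N(\delta) \quad\text{and}\quad \eta:=d\delta\,.
\]
Then $\N(\eta)$ is a square and $\eta_l\sim\delta_m\delta_n$.

Let $X_\delta$ be the surface with $\varepsilon=(1,\delta)\in F\times E$. Up to isomorphism, it depends only on the square class of $\delta$. It is given by
\begin{equation}\label{eqphi}
u^2=\varphi_\delta(y)\,,\qquad (u,y)\in F\oplus E\,,
\end{equation}
where $\varphi_\delta(y):=q(\tau)$ for the polynomial $q$ of degree $\leq 2$ with $q(\theta)=\delta y^2$. The form $\Tr(y^2/h'(\theta))$ has determinant $-1$. Lagrange interpolation therefore shows that $\varphi_\delta$, as a ternary form over $F$, has determinant $-d$.

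Regarding $u$ as a linear polynomial, we have $q=u^2-Yg$ for a scalar $Y$. So $X_\delta$ is also obtained by eliminating $Y$ from
\begin{equation}\label{eqY}
\delta y^2=u(\theta)^2-Yg(\theta)\,.
\end{equation}
In particular, a polynomial $q$ of degree $\leq2$ yields a $k$-point of $X_\delta$ if $q(\tau)$ is a square and $q(\theta)\sim\delta$. Reading $u$, $q$ and $g$ as binary forms, one sees that \eqref{eqY} is independent of the coordinate and remains valid if $\infty\in T$. The same holds for the class of $g(\theta)$ in $E^*/k^*E^{*2}$.\medskip

If this class is trivial, we speak of the \emph{square case}. A pair is special precisely when we are in the square case and $F=k\times k$.

In the square case, we scale $g$ such that $g(\theta)=w^2$ for some $w\in E^*$. Put $z:=u(\theta)/w$ and write $y$ in place of $y/w$. Then $X_\delta$ is given by
\begin{equation}\label{eqz}
\delta y^2=z^2-Y\,.
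\end{equation}
Any two of $z_1,z_2,z_3$ are independent linear forms in $u$. As $g$ is separable, $z^2$ is never a scalar for $u\neq0$, not even over $k^s$. We put
\[
\lambda:=\Tr(z)-z \quad\text{and}\quad H:=Y+z_1z_2+z_1z_3+z_2z_3\,.
\]
Then $\lambda_l=z_m+z_n$ and
\begin{equation}\label{eqH}
\delta_ly_l^2=\lambda_m\lambda_n-H\,.
\end{equation}
As $u$ varies, $\lambda$ runs through a plane $\Lambda\subset E$. Two of the $\lambda_m$ never vanish simultaneously for $u\neq0$, since $z^2$ would then be a scalar. Hence $\Lambda=\{\lambda\mid\Tr(\mu\lambda)=0\}$ for some $\mu\in E^*$. We denote by
\[
\gamma=\gamma(\delta)\in\Br(k)
\]
the class of the smooth conic $\Tr(\mu\delta y^2)=0$. It vanishes if and only if $\Lambda$ meets $k^*\delta E^{*2}$.

\section{Classes in the Brauer group}

A form that occurs in a quaternion symbol is understood to be divided by the appropriate power of a linear form. The Brauer group of a local field is identified with a subgroup of $\bbQ/\bbZ$. Evaluation maps over local fields are locally constant, so their values may be determined on any dense Zariski open subset.

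We use the following result of \cite[Section~3]{VAV}. Let $X$ be a degree four del Pezzo surface over $K$ with $X(\bbA_K)\neq\emptyset$. Then each non-zero element of $\Br(X)/\Br(K)$ is represented by an algebra
\[
\mathcal A_T=(d,\N_{F/K}(\ell))\,.
\]
Here $T$ is a pair such that the determinant of the rank four form over $F$ is the class of some $d\in K^*$, and $\ell$ defines the tangent hyperplane of that quadric at a smooth $F$-point. For such a pair, scaling $\varepsilon$ by $d$ shows that $X\cong X_\delta$ for some $\delta\in E^*$.

\begin{lem}\label{single}
Let $X$ satisfy \eqref{BM}. Then, for some pair $T$ as above, all local evaluation maps of $\mathcal A_T$ are constant and their values add up to $\frac12$.
\end{lem}

\begin{proof}
Let $G$ be the finite group generated by one algebra $\mathcal A_T$ for each such pair. Let $I_\nu\subseteq\operatorname{Hom}(G,\frac12\bbZ/\bbZ)$ be the image of $X(K_\nu)$. The plane through three general $K_\nu$-points of $X$ meets $X$ in a fourth, and the class of the resulting zero-cycle does not depend on the plane. Thus $I_\nu+I_\nu+I_\nu$ lies in a translate of $I_\nu$, which forces $I_\nu$ to be a coset of a subgroup. Then $\sum_\nu I_\nu$ is a coset that does not contain $0$. Some element of $G$ is constantly $\frac12$ on it, and that element is congruent to some $\mathcal A_T$ modulo $\Br(K)$.
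\end{proof}

For a quadratic form $Q$, we write $Q(\cdot,\cdot)$ for the bilinear form with $Q(R,R)=Q(R)$.

\begin{lem}\label{three}
Let $R_1,R_2,R_3$ be isotropic vectors for a non-degenerate form $Q$ such that $e:=Q(R_1,R_2)Q(R_1,R_3)Q(R_2,R_3)\neq0$. If $Q$ is ternary of determinant $-1$, then $e\sim-2$. If $Q$ is quaternary of determinant $d$, then $(d,e)$ depends only on $Q$.
\end{lem}

\begin{proof}
The Gram determinant is $2e$, so the three vectors span $\langle1,-1,-2e\rangle$. This proves the first claim. In the quaternary case, $Q\cong\langle1,-1\rangle\perp(-2e)\langle1,-d\rangle$, and Witt cancellation applies.
\end{proof}

We shall work with two explicit classes. For the first, fix $\eta\in E^*$ of square norm and put $\varphi:=\varphi_\eta$. For $c\in k^*$, the surface $X_{c\eta}$ may be written as $cu^2=\varphi(y)$. Suppose that the conic $\varphi=0$ has an $F$-point $R$, and put
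\[
r(y):=\N_{F/k}\,\varphi(R,y) \quad\text{and}\quad \beta:=(c,r(y))\,.
\]
As $\varphi$ has determinant $-1$, its restriction to $\varphi(R,y)=0$ is the square of a linear form. Hence the divisor of $r$ on $X_{c\eta}$ is a norm from $k(\sqrt c)$, and $\beta\in\Br(X_{c\eta})$.

Put $b:=g(\theta)\N(g(\theta))$, choose a square root $n_0\in k$ of $\N(b/\eta)$, and let
\[
Z:=\{y\in E\otimes k^s\mid \eta y^2=b,\ \N(y)=n_0\}\,.
\]
This is a Galois invariant set of four vectors, on which $\varphi$ vanishes. Let $\iota_l\colon Z\to Z$ change the signs of $y_m$ and $y_n$. We choose $R$ different from the four points given by $Z$, in each factor of $F$. Then $r$ has no zero on $Z$.

\begin{lem}\label{rr}
For $y\in Z$, one has $r(y)\,r(\iota_ly)\sim b_l$ in the field $k(\theta_1,\theta_2,\theta_3,y_1,y_2,y_3)$.
\end{lem}

\begin{proof}
By Lemma~\ref{three}, the product is equivalent to $\N_{F/k}\,\varphi(y,\iota_ly)$. The element $\eta\, y\,\iota_l(y)$ has components $b_l,-b_m,-b_n$, and $b$ is the value at $\theta$ of a multiple of $g$. Hence
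\[
\varphi(y,\iota_ly)=2b_l(\tau-\theta_m)(\tau-\theta_n)/h'(\theta_l)\,.
\]
The norm of this is equivalent to $g(\theta_m)g(\theta_n)\sim b_l$.
\end{proof}

The second class exists in the square case. Write
\[
\langle\delta,a\rangle:=\Cores_{E/k}(\eta,a)=\Cores_{E/k}(\delta,a)+(d,\N(a))\,.
\]
This symbol is additive in $a$ and vanishes for $a\in k^*E^{*2}$.

\begin{prop}\label{alpha}
Suppose that we are in the square case.
\begin{enumerate}
\item[a)] One has $(d,H)=\langle\delta,\lambda\rangle$, and this class $\alpha=\alpha_w$ lies in $\Br(X_\delta)$.
\item[b)] Assume that $\eta$ is a square, or that $d$ is a square and $\gamma(\delta)=0$. Then $X_\delta(k)\neq\emptyset$ and $\alpha=0$.
\item[c)] If $\theta_l\in k$, then changing the sign of $w_l$ adds $(d,\eta_l)$ to $\alpha_w$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Put $e:=\N(\lambda)/\lambda$, an element of square norm. By \eqref{eqH}, $H/e+\delta y^2/e=1$, so $(He,\delta e)=0$. Corestriction yields $(d,H)=\Cores(\delta,e)=\langle\delta,\lambda\rangle$.

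This class can ramify only along a curve on which $H$ and some $\lambda_l$ both vanish. But then $y_m=y_n=0$ by \eqref{eqH}, and these conditions define a finite set. By purity, $\alpha\in\Br(X_\delta)$.

b) The vanishing of $\alpha$ follows from a). If $\eta$ is a square, there is a point with $z=0$. In the other case, choose $\lambda\in\Lambda\cap k^*\delta E^{*2}$. Then $\N(\lambda)/\lambda\sim\delta$, so there is a point with $H=0$.

c) The sign change replaces $z_l$ by $-z_l$, and $H$ by a form $H^*$ such that
\[
HH^*=(z_m^2-Y)(z_n^2-Y)-(z_l^2-Y)\lambda_l^2=\delta_m\delta_n(y_my_n)^2-\delta_l(y_l\lambda_l)^2\,.
\]
This is $\eta_l$ times a norm from the extension given by $\sqrt d$.
\end{proof}

\section{Primes of good reduction for the quintic}

\begin{lem}[Unramified twists]\label{spread}
Let $k=K$ be global, let $\eta\in E^*$ be of square norm, and suppose that $\alpha$, respectively $\beta$, is defined. Then there is a finite set of places outside of which the following holds. For every $c\in K_\nu^*$ of even valuation, $X_{c\eta}(K_\nu)$ is non-empty and the class vanishes on it.
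\end{lem}

\begin{proof}
The surfaces $X_{c\eta}$ form a smooth projective family over $\mathbf G_m$. The arguments above show that the class is unramified on the total space. Both the family and the class extend over a ring of $S$-integers. We may assume that $c$ is a unit. Then points exist by the theorem of Chevalley--Warning and Hensel's lemma, and the evaluation factors through the Brauer group of the valuation ring, which is zero.
\end{proof}

For the rest of this section, $k$ is a non-archimedean local field of odd residue characteristic, with uniformizer $\pi$. We assume that $f$ is integral and separable modulo $\pi$.

\begin{prop}[Reduction to four planes]\label{planes}
Suppose that $\eta$ is a unit, that $R$ is integral, that $Z\subset E$, and that $r(y)$ is a non-square unit for every $y\in Z$. If $\ord c$ is odd, then $X_{c\eta}(k)\neq\emptyset$ and $\beta$ is constantly $\frac12$.
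\end{prop}

\begin{proof}
Each $y\in Z$ gives the point $(0,y)$. Normalize $c$ to have valuation one and let $(u,y)$ be a primitive solution of $cu^2=\varphi(y)$. Then $y$ is primitive and $\varphi(y)\equiv0\pmod\pi$. The latter says that $\eta y^2$ is a scalar multiple of $g(\theta)$ modulo $\pi$. So $y$ is congruent to a unit multiple of an element of $Z$, and $r(y)$ is a non-square unit.
\end{proof}

\begin{prop}[Inert primes]\label{inert}
Suppose that we are in the square case, that $w$ is a unit, that $F$ is a field, and that $\theta_1\in k$. Then each of the three rows
\[
\begin{array}{ccc}
d & \gamma & \alpha\\ \hline
\text{non-square} & 1/2 & 1/2\\
\text{non-square} & 0 & 0\\
\text{square} & 1/2 & 0
\end{array}
\]
is realized by some $\delta$ such that $\delta_1$ and $\delta'/\pi$ are units, $X_\delta(k)\neq\emptyset$, and $\alpha$ is constant on $X_\delta(k)$.
\end{prop}

\begin{proof}
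\emph{First step.} The points.

Let $u^\pm$ be primitive linear polynomials for which $z_2=\pm z_3$. Let $A^\pm$ be the corresponding values of $z_1^2-z_2^2$. They are units of $k$, since $g$ is separable modulo $\pi$. With $Y=z_2^2$, we obtain
\[
q^\pm:=(u^\pm)^2-Yg=c^\pm(x-\theta_2)(x-\theta_3) \quad\text{and}\quad A^\pm\sim q^\pm(\theta_1)\,.
\]
The quotient $c^+/c^-$ is the square of $u^+(\tau)/u^-(\tau)\in F\setminus k$. Hence $A^+\not\sim A^-$.

Let $\delta_1$ and $\delta'/\pi$ be units, and choose the sign such that $\delta_1\sim A^\pm$. For a suitable unit $e$ of $E'$, the polynomial $q:=c^\pm\N_{E'/k}(x-\theta'-\pi e)$ satisfies $q(\theta)\sim\delta$. Moreover, $q(\tau)\sim q^\pm(\tau)$ is a square. Thus $X_\delta(k)\neq\emptyset$.

Take any point with $y\in E^*$ and $u$ primitive. In \eqref{eqz}, the first component has even valuation and the others have odd valuation. So $Y$ is integral and $z_2^2\equiv z_3^2\equiv Y\pmod\pi$. Consequently, $u$ is congruent to a unit multiple of $u^\pm$, the sign being the one with $\delta_1\sim A^\pm$.

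\step{Second step.} The value of $\alpha$.

Note that $\ord d$ is even. If $\delta_1\sim A^+$, then $H\equiv\lambda_1\lambda_3$ is a unit and $\alpha=0$. Suppose that $\delta_1\sim A^-$ and that $d$ is a non-square. Then $\lambda_2-\lambda_3$ is a unit, and $\lambda_2\lambda_3\equiv z_1^2-z_2^2$ is a unit equivalent to $\delta_1$. By \eqref{eqH},
\[
H=\frac{\lambda_3\delta_3y_3^2-\lambda_2\delta_2y_2^2}{\lambda_2-\lambda_3}\,.
\]
As a function of $y'\in E'$, the right hand side is $\pi$ times a unimodular binary form of discriminant $\lambda_2\lambda_3\delta_2\delta_3\sim d$. That form is anisotropic, so $\ord H$ is odd and $\alpha=\frac12$.

\step{Third step.} The value of $\gamma$.

At most one component of a primitive $\lambda\in\Lambda$ is divisible by $\pi$. If $\lambda\in k^*\delta E^{*2}$, it follows that $\ord\lambda_1$ is odd and $\lambda'$ is a unit. Then $\delta_2\delta_3\sim\lambda_2\lambda_3\sim A^-$. Conversely, let $\delta_2\delta_3\sim A^-$. For $u\equiv u^-$, one has $\lambda'\in k^*\delta'E'^{*2}$, while $\lambda_1$ may be given either square class of odd valuation. So $\gamma=0$ if and only if $\delta_2\delta_3\sim A^-$.

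The three rows are now obtained by taking for $(\delta_1,\delta_2\delta_3)$ the square classes $(A^-,A^+)$, $(A^+,A^-)$ and $(A^+,A^+)$.
\end{proof}

\section{Special pairs--Arbitrary reduction}\label{secspecial}

In this section, $T$ is special. Thus $g=x$ and $\theta=w^2$. We write $u=sx-t\N(w)$ and $p:=\Tr(w)-w$. Then
\[
z=sw-t\N(w)/w \quad\text{and}\quad \lambda=p\,(s-tw)\,.
\]
The plane spanned by $w$ and $1/w$ determines $X_\delta$ and $\alpha$. So we are free to multiply $w$ by a scalar or to replace it by $1/w$.

Put $\psi(y):=\Tr(\delta y^2/h'(\theta))$. Eliminating $Y$ from \eqref{eqz} gives the equations
\[
\psi(y)=t^2\,,\qquad \psi(wy)=s^2\,.
\]
In other words, a point $P$ of $X_\delta$ yields two isotropic vectors $P':=(y,t)$ and $P'':=(wy,s)$ for the form $Q(y,t):=\psi(y)-t^2$, which has determinant $d$.

We have $h'(\theta_l)=p_mp_n(w_l-w_m)(w_l-w_n)$. Lagrange interpolation at the $w_l$ thus gives $\Tr(\lambda/(p^2h'(\theta)))=0$, so that $\gamma$ is the class of the conic $\psi=0$. Together with \eqref{eqH}, it also gives $\psi(y,wy)=st+H/\N(p)$, that is,
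\begin{equation}\label{HQ}
H=\N(p)\,Q(P',P'')\,.
\end{equation}
If $Q$ is isotropic, Lemma~\ref{three} now shows that
\begin{equation}\label{compare}
\alpha\equiv\mathcal A_T \pmod{\Br(k)}\,.
\end{equation}
From here on, $k$ is a local field. We put $B(x):=\langle\delta,\theta-x\rangle$ and denote by $\sigma$ the involution $t\mapsto-t$ of $X_\delta$.

\begin{prop}\label{constant}
Let $X_\delta(k)\neq\emptyset$. Then $\alpha(P)+\alpha(\sigma P)=\gamma$ for all $P\in X_\delta(k)$. The class $\alpha$ is constant on $X_\delta(k)$ if and only if $\gamma=0$ and
\begin{equation}\tag{D}
\text{no $x\in k^*$ with $h(x)\neq0$ satisfies both $(d,x)\neq0$ and $B(x)\neq0$.}
\end{equation}
\end{prop}

\begin{proof}
The conic $\psi(wy)-x\psi(y)=0$ has class $\gamma+B(x)$. Indeed, both classes in $\Br(k(x))$ are unramified away from $h=0$, have residue $\eta$ there, and take the value $\gamma$ at infinity. For general $P$, the conic with $x=s^2/t^2$ has the point $y$. Hence
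\[
\alpha(P)+\alpha(\sigma P)=\langle\delta,s^2-t^2\theta\rangle=B(s^2/t^2)=\gamma\,.
\]

Next, consider the quinary form $\Phi_x:=Q(P'')-xQ(P')$. By \cite[Chapter~V, \S2]{La}, its even Clifford algebra has class $\gamma+B(x)+(d\N(\theta-x),x)$. As $\theta$ is a square, $(\theta-x,x)=0$. So the quadric $\Phi_x=0$ contains a $k$-line if and only if
\begin{equation}\label{line}
\gamma+B(x)+(d,x)=0\,.
\end{equation}
Let $P_1,P_2\in X_\delta(k)$ be such that $x:=Q(P_1'',P_2'')/Q(P_1',P_2')$ is defined and non-zero. The line joining them lies on $\Phi_x=0$. Moreover,
\begin{equation}\label{secant}
\alpha(P_1)+\alpha(P_2)=(d,x)\,.
\end{equation}
For general points, this follows from \eqref{HQ} and Lemma~\ref{three}, applied to $P_1',P_1'',P_2''$ and to $P_1',P_2',P_2''$. It extends to the others by continuity.

If $\gamma=0$ and (D) holds, then \eqref{line} forces $(d,x)=0$ for general $P_1,P_2$. So $\alpha$ is constant.

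Conversely, let $\alpha$ be constant. Then $\gamma=0$. Assume that $x$ violates (D). Then \eqref{line} holds, so the lines on $\Phi_x=0$ through a given $P_1\in X_\delta(k)$ are parametrized by $\Pb^1_k$. They span the tangent hyperplane of that quadric. A general one is therefore not tangent to $X_\delta$ and meets it in a second point $P_2$, with $Q(P_1',P_2')\neq0$. This contradicts \eqref{secant}.
\end{proof}

\begin{defi}\label{neutral}
The root $w$ is \emph{neutral} over $k$ if there is no $\delta\in E^*/E^{*2}$ such that $X_\delta(k)$ is non-empty and $\alpha_w$ is constantly $\frac12$ on it.
\end{defi}

\begin{prop}[Archimedean primes and roots close to $1$]\label{easy}
\leavevmode
\begin{enumerate}
\item[a)] Over $\bbC$, every root is neutral. Over $\bbR$, a root fails to be neutral if and only if the $w_m$ are all real and not all of the same sign.
\item[b)] If $k$ is non-archimedean and $|w_m-1|<|8|$ for all $m$, then $w$ is neutral.
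\end{enumerate}
\end{prop}

\begin{proof}
a) Unless $E=\bbR^3$, the element $\eta$ is a square and $\alpha=0$. If all $w_m$ have the same sign, then so do all $\lambda_m$ at one of the points $P$ and $\sigma P$. There, $\alpha$ vanishes.

Otherwise, after inverting $w$ if necessary, we may assume $\theta_1<\theta_2<\theta_3$ and $w_2w_3<0$. Take $\delta:=\theta-Y$ for some $Y\in(\theta_1,\theta_2)$. There is a point $P$ with $(s,t)=(1,0)$. It is fixed by $\sigma$, so $\gamma=0$. Condition (D) holds, as $B(x)=0$ for $x<0$. Thus $\alpha$ is constant, of value $\langle\delta,p\rangle=(-1,p_2p_3)=\frac12$.

b) At one of $P$ and $\sigma P$, we have $|s-t|\geq|2t|$. There, each component of $\lambda/(2(s-t))$ is at distance $<|4|$ from $1$. So $\lambda\in k^*E^{*2}$ and $\alpha$ vanishes.
\end{proof}

For the remainder of the section, $k$ is non-archimedean, with uniformizer $\pi$ and residue field $\kappa$ of odd characteristic. We write $a\approx b$ for $|a-b|<|a|$. If all conjugates of an element of $E$ or $E'$ are $\approx a$, for some $a\in k^*$, then that element is $\sim a$. Observe that $(w_m-w_n)/(w_m+w_n)$ is integral if and only if $w_m\not\approx-w_n$.

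\begin{prop}\label{oddneutral}
If $w_m\not\approx-w_n$ for all $m\neq n$, then $w$ is neutral.
\end{prop}

\begin{proof}
Assume that $X_\delta(k)\neq\emptyset$ and that $\alpha$ is constantly $\frac12$. Then (D) holds, and neither $d$ nor $\eta$ is a square. In particular, $E$ is not a field, for otherwise $E^*=k^*E^{*2}$. All $|w_m|$ lie in $|k^*|$, since $|w_m|=|w_m+w_n|$ for conjugate $w_m,w_n$.

\step{First step.} If $|w_l|$ is smaller than both other absolute values, or larger than both, then $\eta_l$ is a square.

By symmetry, let it be smaller. Then $w_l\in k$, and we scale it to $1$. For $|x|\leq|\pi|^{-1}$, we have $B(x)=(\eta_l,1-x)$. Suppose that $\eta_l$ is a non-square. If $d$ or $\eta_l$ has even valuation, then one of the two square classes of $x$ with $\ord x=-1$ violates (D). If both have odd valuation, (D) is violated by any $x$ such that $x$ and $1-x$ are non-square units. Such an $x$ exists, as every non-square in $\kappa$ is a sum of two squares.

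\step{Second step.} There is a point at which $\lambda$ is a unit.

By the first step, the three absolute values cannot be distinct. After scaling and possibly inverting $w$, we may assume that $w_2$ and $w_3$ are units, and that either $w_1$ is a unit or $|w_1|<1$ and $\eta_1$ is a square. Then $p$ is a unit.

Take a general point, with $(s,t)$ primitive. For units $w_i$ and $w_j$, the elements $s-tw_i$ and $s+tw_j$ cannot both be non-units. After applying $\sigma$ if necessary, $\lambda_i$ is therefore a unit whenever $w_i$ is. If $|w_1|<1$ and $\lambda_1$ were not a unit, then $|s|<1$ and $\lambda_2\approx\lambda_3\approx-tw_2w_3\in k^*$. As $\eta_1$ is a square, this would give $\langle\delta,\lambda\rangle=0$.

\step{Third step.} Conclusion.

At this point, $d\sim\prod_l(\lambda_m\lambda_n-H)$. If $|H|<1$, then $d$ is a square, and if $|H|>1$, then $d\sim-H$. Both contradict $(d,H)\neq0$. So $H$ is a unit and $\ord d$ is odd.

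Since $\langle\delta,\lambda\rangle\neq0$, the valuation of $\eta$ is odd in some factor of $E$. As $\N(\eta)$ is a square, the residue degrees of these factors add up to two. Hence there are indices $m\neq n$, with $w_m$ and $w_n$ units, such that for every unit $a$ of $E$
\[
\langle\delta,a\rangle\neq0 \iff \bar a_m\bar a_n \text{ is a non-square in }\kappa\,.
\]
Taking $a=\lambda$ shows $\bar w_m\neq\bar w_n$, and thus $\bar\theta_m\neq\bar\theta_n$. For a non-square $e\in\kappa$, the smooth projective genus one curve given by
\[
v^2=e\,(e\xi^2-\bar\theta_m)(e\xi^2-\bar\theta_n)
\]
has a $\kappa$-point. At that point, $\xi\neq0,\infty$, because $\bar\theta_m\bar\theta_n$ is a non-zero square. Also $v\neq0$, because $\bar\theta_m$ and $\bar\theta_n$ are either squares in $\kappa$ or not in $\kappa$. Let $x\in k$ lift $e\xi^2$. As $\bar\theta_l$ is a square in $\kappa$, possibly zero, $\theta-x$ is a unit. We obtain $(d,x)\neq0$ and $B(x)\neq0$, contrary to (D).
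\end{proof}

\begin{prop}\label{oddnot}
If $w_m\approx-w_n$, then $w$ is not neutral. If, in addition, $E=k^3$, then this is witnessed by some $\delta$ with $(d,\eta_m)=(d,\eta_n)=\frac12$.
\end{prop}

\begin{proof}
An unramified extension of $k$ of degree prime to $6$ changes neither $E^*/E^{*2}$ nor the invariants of quaternion algebras. The existence of a point on $X_\delta$ descends along it, by the theorems of Springer and Amer--Brumer \cite{Bru}. So we may assume that $\kappa$ is large.

We shall take $\delta=q(\theta)$ for $q=(x-x_1)(x-x_2)$, where $x_1x_2\in k^{*2}$. Then $X_\delta$ has a point $P$ with $s=1$ and $t^2=x_1x_2/\N(\theta)$.

\step{First case.} $\theta_1\approx\theta_2\approx\theta_3$.

After renumbering and scaling, $w_1=-1$, $w_2\approx w_3\approx1$, and $\{m,n\}=\{1,2\}$. Put $\rho:=\max|\theta_j-1|<1$. We take $|x_1-1|\leq\rho$, and for $x_2$ a square with $|x_2-1|>\rho$. Then
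\[
\delta\sim(1-x_2)(\theta-x_1)\,,\quad d\sim(1-x_2)\N(\theta-x_1)\,,\quad \eta_1\sim(\theta_2-x_1)(\theta_3-x_1)\,.
\]
We have $\gamma=0$, because $\Tr((\theta-x_1)/h'(\theta))=0$. Condition (D) holds, because $B(x)=0$ for $x\not\approx1$. So $\alpha$ is constant. The root $(1,w_2,w_3)$ is neutral by Proposition~\ref{oddneutral}. By Proposition~\ref{alpha}.c), the value of $\alpha_w$ is therefore $(d,\eta_1)$.

The factor $1-x_2$ takes both square classes of units, and all four square classes if $\rho<|\pi|$. It thus suffices to choose $x_1$ such that $\eta_1$ is a non-square and one of the following holds: $\ord\eta_1$ is odd, $\rho<|\pi|$, or $\ord\N(\theta-x_1)$ is odd.

Let $E'$ be a field. The elements $\theta'-x_1$ represent all non-trivial classes of $E'^*/k^*$, so some $x_1\in k$ makes $\eta_1$ a non-square. This forces $|x_1-1|\leq\rho$. If $E'$ is ramified, $\ord\eta_1$ is odd. If $E'$ is unramified and $\rho=|\pi|$, we need $|x_1-1|=|\pi|$. This is automatic if $|\theta_2-\theta_3|<\rho$. Otherwise, about half of the classes of $x_1\equiv1\pmod\pi$ modulo $\pi^2$ make $\eta_1$ a non-square, and we may avoid the class of $1$.

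Let $E=k^3$. Choose a non-square $a$ with $(a,(\theta_1-\theta_3)(\theta_2-\theta_3))=0$, and consider the element $(a,a,1)\in E^*$. For this element and $x$ near $\theta_3$, the form $\psi(wy)-x\psi(y)$ is isotropic in $y_1,y_2$ alone, and $B(x)=0$. Hence $\gamma(a,a,1)=0$, which means that $\theta-x_1\in k^*(a,a,1)E^{*2}$ for some $x_1$. Then $\eta\sim(a,a,1)$, and again $|x_1-1|\leq\rho$. If $\ord a$ is even and $\rho=|\pi|$, the valuations of the $\theta_j-x_1$ have equal parity and one of them is $1$. So $\ord\N(\theta-x_1)$ is odd, as required. The additional claim holds since $\eta_1\sim\eta_2$.

\step{Second case.} After renumbering, $w_2\approx-w_3$ and $\theta_1\not\approx\theta_2$.

Here $w_1\in k$. Put $\theta_0:=(\theta_2+\theta_3)/2\in k$ and $J(a):=\theta_1-\theta_0a^2$. We take $x_i=\theta_0a_i^2$, where $a_1,a_2\in k^*$ will be chosen such that
\begin{equation}\label{wish}
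q(\theta')\sim e\in k^*\,,\qquad \theta_0(a_1a_2)^2\not\approx\theta_1\,,\qquad (de,\,J(1)J(a_1a_2))\neq0\,.
\end{equation}
Let us check that this suffices. We have $d\sim J(a_1)J(a_2)$ and $\eta\sim(1,de,de)$. If $x\not\approx\theta_0$, then $B(x)=0$. If $x\approx\theta_0$, then $(d,x)=(d,\theta_0)=0$, since the values of $J$ are norms from $k(\sqrt{\theta_0})$. So (D) holds. The second condition in \eqref{wish} says that $t^2\theta_0\not\approx1$. For either sign of $t$, it follows that
\[
\lambda_2\lambda_3\approx(\theta_1-\theta_0)(1-t^2\theta_0)\sim J(1)J(a_1a_2)\,.
\]
Hence $\alpha(P)=\alpha(\sigma P)=\frac12$. In particular $\gamma=0$, and $\alpha$ is constantly $\frac12$. If $E=k^3$, changing the sign of $w_2$ or of $w_3$ gives a neutral root. So the additional claim follows from Proposition~\ref{alpha}.c).

It remains to satisfy \eqref{wish}. Whenever $a_1^2,a_2^2\not\approx1$, the first condition holds with $e=(1-a_1^2)(1-a_2^2)$, which has even valuation.

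If $\theta_0$ is a square, choose $a_1$ with $x_1\approx\theta_1$ and $\ord J(a_1)$ odd. Let $a_2$ be a unit with $x_2\not\approx\theta_0,\theta_1$. Then $\ord(de)$ is odd, while $J(1)J(a_1a_2)\sim J(1)(1-a_2^2)$ has even valuation. We choose $a_2$ to make the latter a non-square.

If $\ord\theta_0$ is odd, then $J(a)\sim1$ or $J(a)\sim-\theta_0$, depending only on $|a|$. Choose a non-unit $a_1$ with $J(1)J(a_1)\sim-\theta_0$, and let $a_2$ be a unit with $a_2^2\not\approx1$. Then $d\sim J(1)J(a_1a_2)\sim-\theta_0$. As $a_2$ varies, $e$ takes both square classes of even valuation, and one of them is suitable.

Finally, let $\theta_0$ be a non-square of even valuation, without loss of generality a unit. Then $E'=k(\sqrt{\theta_0})$ is unramified. Choose $a_2\approx1$ such that $(\theta'-x_2)/\pi$ is a square unit in $E'$. Choose $a_1$ with $a_1^2\not\approx1$ such that $J(1)J(a_1)$ is a non-square. All values of $J$ have even valuation, $J(a_1a_2)\sim J(a_1)$, and $q(\theta')\sim\pi$. Thus \eqref{wish} holds with $e=\pi$.
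\end{proof}

\section{The main results}

We now work over the global field $K$. For a finite set of places $S$, containing those that are archimedean or of residue characteristic two, let $K(S)$ be the finite group of square classes that have even valuation outside $S$.

\begin{lem}\label{CFT}
Let $\mathcal P$ be a set of places disjoint from $S$, and let $(c_\nu)$ be an idele. Suppose that $\sum_\nu(a,c_\nu)=0$ for each $a\in K(S)$ that is a square at all places of $\mathcal P$. Then there is some $c\in K^*$ such that $c\sim c_\nu$ for $\nu\in S$ and $\ord_\nu c\equiv\ord_\nu c_\nu\pmod2$ for $\nu\notin S\cup\mathcal P$.
\end{lem}

\begin{proof}
Consider the ideles that are squares on $S$ and have even valuation outside $S\cup\mathcal P$. Together with $K^*$, they generate an open subgroup containing all squares. By class field theory, the characters vanishing on this subgroup are the maps $\sum_\nu(a,\cdot)$, for $a$ as in the statement.
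\end{proof}

The field of definition of the ten pencils of conics on $X_\delta$ contains $\sqrt d$. So infinitely many square classes of $d$ give infinitely many isomorphism classes of surfaces.

\begin{prop}\label{general}
If $g(\theta)\notin K^*E^{*2}$, then infinitely many pairwise non-isomorphic surfaces $X_\delta$ satisfy \eqref{BM}.
\end{prop}

\begin{proof}
\emph{First step.} Construction of $\eta$.

Let $\Omega/K$ be generated by the zeros of $f$ and the square roots of all their differences. It contains $\sqrt{-1}$ and the $\sqrt{b_m}$. Let $S_0$ be a finite set as above, outside of which $f$ is integral with separable reduction. Write $E=\prod E_i$ as a product of fields. We choose, inductively, distinct places $\nu_i\notin S_0$ and elements $\delta^{(i)}\in E^*$, equal to $1$ outside the factor $E_i$, with the following properties.
\begin{enumerate}
\item[i)] The place $\nu_i$ splits completely in $\Omega$, and $\delta^{(j)}$ is a square at $\nu_i$ for $j<i$.
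\item[ii)] The element $\delta^{(i)}$ is a square at $S_0$ and at $\nu_1,\ldots,\nu_{i-1}$. It has odd valuation at exactly one place of $E_i$, which lies above $\nu_i$.
\end{enumerate}
By Lemma~\ref{CFT} for $E_i$, it suffices for this that $\nu_i$ split completely in a certain finite separable extension. Put $\delta:=\prod\delta^{(i)}$ and $\eta:=\N(\delta)\delta$.

\step{Second step.} The surface $X_\eta$ has points everywhere locally.

At $S_0$, the element $\eta$ is a square and $q=1$ gives a point. Away from $S_0$ and the $\nu_i$, the surface has good reduction. Consider $\nu_i$, where $\delta\sim\delta^{(i)}$. The conic $\Tr(\delta^{(i)}y^2/h'(\theta))=0$ has points at $S_0$, since $\Tr(1/h'(\theta))=0$. It has good reduction at all remaining places except $\nu_i$. By reciprocity, it has a point at $\nu_i$, too.

Let $\delta_l$ be the component of odd valuation at $\nu_i$. Solubility of the conic and i) show that $\eta_l\sim\delta_m\delta_n$ is a square. Choose uniformizers $e_m\sim\eta_m$ and $e_n\sim\eta_n$, and put $q:=(x-\theta_m-e_m)(x-\theta_n-e_n)$. By i), $q(\theta)\sim\eta$ and $q(\tau)$ is a square. This gives a point.

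The form $u^2-\varphi(y)$ over $F$ has square determinant and is locally isotropic. Hence it is hyperbolic, and the conic $\varphi=0$ has an $F$-point. We may therefore define $r$, $\beta$ and $Z$.

\step{Third step.} A commutator.

The absolute Galois group $\Gamma$ of $K$ acts on
\[
\widetilde Z:=\{(y,v)\mid y\in Z,\ v^2=r(y)\}\,.
\]
We claim that some commutator acts by $(y,v)\mapsto(y,-v)$.

For each $l$, there is a place of $\Omega$ above some $\nu_i$ at which $\eta_m$ and $\eta_n$ have odd valuation and $\eta_l$ has even valuation. Its inertia group contains an element $j_l$ that fixes $\Omega$ and acts on $Z$ as $\iota_l$.

By assumption, $b$ is not a square in $E$. So $\Gamma$ has no fixed point among the four square roots of $b$ in $E\otimes K^s$ of a given norm. A subgroup of $S_4$ without fixed point meets the normal Klein group non-trivially. Consequently, some $j\in\Gamma$ fixes $\theta_1,\theta_2,\theta_3$ and changes the sign of some $\sqrt{b_l}$. Multiplying $j$ by one of $j_1,j_2,j_3$ if necessary, we may assume that $j$ fixes $Z$ pointwise.

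Then $j$ acts on $\widetilde Z$ by $(y,v)\mapsto(y,\chi(y)v)$, for certain signs $\chi(y)$. Lemma~\ref{rr} gives $\chi(y)\chi(\iota_ly)=-1$ for all $y\in Z$. The commutator of $j$ and $j_l$ therefore acts as claimed.

\step{Fourth step.} Conclusion.

Let $S$ contain $S_0$, the exceptional places of Lemma~\ref{spread}, the places where $R$ is not integral, and those where $\eta$ or some $r(y)$, $y\in Z$, is not a unit. A commutator fixes every quadratic extension of $K$. By Chebotarev's theorem, there are thus infinitely many places $\nu_0\notin S$ at which all elements of $K(S)$ are squares and Frobenius acts on $\widetilde Z$ by $(y,v)\mapsto(y,-v)$.

For each of them, Lemma~\ref{CFT} provides some $c\in K^*$ that is a square at $S$ and has odd valuation exactly at $\nu_0$. At $S$, we have $X_{c\eta}\cong X_\eta$ and $\beta=0$. At $\nu_0$, Proposition~\ref{planes} applies, and at all other places Lemma~\ref{spread} does. So $X_{c\eta}$ has adelic points, and the invariants of $\beta$ add up to $\frac12$ at each of them.
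\end{proof}

In the square case, no such commutator is available. Instead, we patch local surfaces together.

\begin{prop}\label{patch}
Suppose that we are in the square case. Let $S$ be any finite set of places, and let $\delta_\nu\in(E\otimes K_\nu)^*$ be given for $\nu\in S$. Assume that
\begin{enumerate}
\item[i)] $\sum_{\nu\in S}\gamma(\delta_\nu)=0$, and
\item[ii)] $\sum_{\nu\in S}(d_\nu,\eta_{\nu,l})=0$ for each $l$ with $\theta_l\in K$.
\end{enumerate}
Then there is some $\delta\in E^*$ such that $\delta\sim\delta_\nu$ for $\nu\in S$, while for $\nu\notin S$ the set $X_\delta(K_\nu)$ is non-empty and $\alpha$ vanishes on it. Infinitely many square classes of $d$ occur.
\end{prop}

\begin{proof}
By Proposition~\ref{alpha}.b), we may enlarge $S$ by adding elements $\delta_\nu$ with $\gamma(\delta_\nu)=0$ and $d_\nu$ a square. An example is $\N(\lambda)\lambda$, for $\lambda\in\Lambda\cap E^*$. So assume that $S$ contains the archimedean places and that, outside $S$, $E$ is unramified and $2\mu$ is a unit.

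\step{First step.} There is some $e\in E^*$ such that $e\sim\delta_\nu$ for $\nu\in S$ and $\gamma(e)$ vanishes outside $S$.

Let $E$ be a field. By Lemma~\ref{CFT} and Chebotarev's theorem, there is an element $e$ in the prescribed classes that has odd valuation at only one place of $E$ not above $S$. The conic $\Tr(\mu ey^2)=0$ has good reduction at all but one of the places outside $S$. At that place, it is soluble by i) and reciprocity.

Let $E=K\times E'$. Choose $e'$ in the prescribed classes. Then $\gamma(e_1,e')=(a,a_0e_1)$ for certain $a,a_0\in K^*$ that do not depend on $e_1$. By i), there is a class in $\Br(K)$ with invariants $\gamma(\delta_\nu)$ on $S$ and $0$ elsewhere. It is split by $K(\sqrt a)$, as this is true locally. So it equals $(a,a_0e_1)$ for some $e_1\in K^*$. For $\nu\in S$, the quotient $e_1/\delta_{\nu,1}$ is a local norm from $K(\sqrt a)$. By weak approximation, multiplying $e_1$ by a global norm turns these quotients into squares.

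\step{Second step.} The choice of a scalar.

Put $\eta:=\N(e)e$. Enlarge $S$ by the exceptional places of Lemma~\ref{spread}, with $\delta_\nu:=\eta$. Let $\nu_0\notin S$ be one of the infinitely many places at which $\eta$ is a square, and let $\mathcal P$ be the set of all other such places outside $S$. We apply Lemma~\ref{CFT} to the idele that is $d_\nu$ on $S$, a uniformizer at $\nu_0$, and $1$ elsewhere.

To check the hypothesis, let $a\in K(S)$ be a non-square that is a square at all places of $\mathcal P$. Let $W$ be the set of the four square roots $y$ of $\eta$ of a given norm. By Chebotarev's theorem, every element of $\Gamma$ with a fixed point on $W$ fixes $\sqrt a$. Hence there is an equivariant map $W\to\{\pm\sqrt a\}$. Its fibres form a Galois invariant partition of $W$ into two sets of two elements. This is the partition by the sign of $y_l$, for some $l$. It follows that $\theta_l\in K$ and $a\sim\eta_l$. The hypothesis thus holds by ii).

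Let $c$ be as provided by the lemma, and put $\delta:=c\eta$. For $\nu\in S$, we have $\delta\sim d_\nu\eta_\nu\sim\delta_\nu$. At $\mathcal P$ and at $\nu_0$, Proposition~\ref{alpha}.b) applies. At the remaining places, Lemma~\ref{spread} does. Finally, $d\sim c$ has odd valuation at $\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In view of Proposition~\ref{general}, we may assume that we are in the square case. As $T$ is not special, $F$ is then a field. Choose an automorphism of the splitting field of $f$ that is non-trivial on $F$. Replacing it by its cube, we may assume that it fixes $\theta_1$. Choose three places of the splitting field with this Frobenius, lying above distinct places of $K$ at which Proposition~\ref{inert} applies.

Take the $\delta_\nu$ from the three rows of that proposition. Then i) of Proposition~\ref{patch} holds. So does ii). Indeed, $(d_\nu,\eta_{\nu,l})$ vanishes at the third place, and at each of the first two it is non-zero precisely for $l\neq1$. We obtain infinitely many surfaces with adelic points, on which the invariants of $\alpha$ always add up to $\frac12$.

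A closed point of degree two is not special, by definition. If $\Delta$ consists of five rational points and $K$ has a real place, choose two of them that are not adjacent on $\Pb^1(\bbR)$. When these are moved to $0$ and $\infty$, the other three are not all of the same sign. So this pair is not special.
\end{proof}

\begin{theo}\label{criterion}
Suppose that all pairs in $\Delta$ are special. Then $\Delta$ is obstructed if and only if there are a pair $T$, a finite set of places $S$, and elements $\delta_\nu\in(E\otimes K_\nu)^*$ for $\nu\in S$, such that
\begin{enumerate}
\item[i)] $X_{\delta_\nu}(K_\nu)\neq\emptyset$ for all $\nu\in S$, and
\item[ii)] for every $w\in E$ with $w^2=\theta$, the class $\alpha_w$ is constant on each $X_{\delta_\nu}(K_\nu)$, and the values add up to $\frac12$.
\end{enumerate}
In this case, infinitely many pairwise non-isomorphic surfaces with degeneracy scheme $\Delta$ satisfy \eqref{BM}.
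\end{theo}

\begin{proof}
If $\Delta$ is obstructed, Lemma~\ref{single} provides $T$ and a global $\delta$. By \eqref{compare}, we may take $\delta_\nu=\delta$, for $S$ large enough.

Conversely, let the $\delta_\nu$ be given. Proposition~\ref{constant} shows that $\gamma(\delta_\nu)=0$. If $\theta_l\in K$, compare two roots that differ in the sign of $w_l$. Proposition~\ref{alpha}.c) then yields $\sum(d_\nu,\eta_{\nu,l})=0$. Now apply Proposition~\ref{patch}.
\end{proof}

\begin{rem}
A place at which all roots are neutral contributes zero and may be omitted from $S$. By Proposition~\ref{oddneutral}, this is true for almost all places. So the criterion involves only finitely many surfaces over local fields.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{B}]
Here $T$ is the only pair and $w$ is unique up to sign, so there is just one class $\alpha_w$. The condition of Theorem~\ref{criterion} thus holds if and only if $w$ fails to be neutral at some place. Assertion a) combines Propositions~\ref{oddneutral} and~\ref{oddnot}. Assertions b) and c) are Proposition~\ref{easy}.
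\end{proof}

\section{The exceptions in the moduli scheme}

We now decide to what extent a scheme $\Delta$ that contains a pair may fail to be obstructed.

\begin{proof}[Proof of Theorem~\ref{C}]
a) By Lemma~\ref{single} and Theorem~\ref{A}, we may assume that $\Delta$ contains a pair and that all pairs are special. Then $E$ is a field or $E=K^3$. The moduli point is constant if and only if all quotients $w_m/w_n$ are algebraic over the prime field.

In that case, the quotients are constants different from $-1$. All roots are then neutral at all places, and $\Delta$ is not obstructed, by Theorem~\ref{criterion}.

Otherwise, let $w_2/w_3$ be non-constant. It takes the value $-1$ at some place of the splitting field. If $E$ is a field, Theorem~\ref{B} shows that $\Delta$ is obstructed.

If $E=K^3$, let $\nu$ and $\nu'$ be places at which $w_2/w_3$ takes the values $-1$ and $1$. Apply Proposition~\ref{oddnot} to $w$ at $\nu$, and to $(w_1,w_2,-w_3)$ at $\nu'$. Let $w^*$ be any root. By Proposition~\ref{alpha}.c), $\alpha_{w^*}$ has value $\frac12$ at $\nu$ exactly when $w_2^*/w_3^*=w_2/w_3$, and at $\nu'$ exactly when $w_2^*/w_3^*=-w_2/w_3$. So the sum is always $\frac12$, and Theorem~\ref{criterion} applies.\smallskip

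b) For $A,C\in\bbZ$, let $e_1,e_2,e_3$ be the zeros of
\[
(x-1)^3+2^{10}x(Ax+C)\,.
\]
For fixed $A$ and large $C$, this polynomial is strictly increasing on $\bbR$. It is irreducible over $K(C)$, for $C$ an indeterminate. By Hilbert's irreducibility theorem, the $(A,C)$ for which it is irreducible over $K$ and has only one real zero are therefore Zariski dense in the plane.

For such $(A,C)$, put $w_l:=e_m+e_n-e_l$. The $e_l$ are algebraic units and $w_m+w_n=2e_l$. At places above $2$, we have $|e_l-1|^3\leq|2|^{10}$, hence $|w_l-1|<|8|$. In particular, the $w_l^2$ are distinct and non-zero. By Theorem~\ref{B}, $w$ is neutral at every place. So $\Delta=\{0,\infty,w_1^2,w_2^2,w_3^2\}$ is not obstructed.

Over an algebraic closure, our cubics give all triples with $e_1e_2e_3=1$. Thus the points $(w_1\!:\!w_2\!:\!w_3)$ are dense in $\Pb^2$, and the map from the $(A,C)$-plane to $\calM$ is dominant. This proves the density. The example over $\bbQ$ is the case $(A,C)=(0,1)$, in which the cubic $x^3-3x^2+1027x-1$ is irreducible and $w_l=3-2e_l$.
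\end{proof}

\end{document}
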